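\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\fsrti}{\textsc{Max-fSRTI}}
\newcommand{\isrti}{\textsc{Max-SRTI-NoOdd}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pbDef}[3]{\begin{center}\fbox{\begin{minipage}{0.93\linewidth}#1\\[2pt]\textbf{In:} #2\\\textbf{Out:} #3\end{minipage}}\end{center}}

\title{Large Weakly Stable Matchings in Arbitrary Instances:\\ Integral Solutions and Bounded Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study large weakly stable matchings in roommates instances with ties. Cs\'aji gave a $3/2$-approximation for the fractional version of this problem, and we improve it in two directions.

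First, we obtain the ratio $3/2$ with a solution that is fractional only on odd preference cycles. This gives a $3/2$-approximation for the maximum size \emph{integral} weakly stable matching in every instance without such cycles. Second, when ties have size at most $L$, we lower the ratio for the fractional problem to $(3L-2)/(2L-1)$, which was previously known for bipartite graphs. Both algorithms are deterministic, and both ratios equal the corresponding gaps of the standard linear relaxation.
\end{abstract}

\section{Introduction}

The theory of matchings under preferences goes back to Gale and Shapley \cite{GS}, who proved that two-sided markets have stable matchings. When agents may be indifferent between partners, weakly stable matchings can have different sizes, and finding a largest one is NP-hard \cite{IMMM}. In arbitrary graphs, also called roommates instances, even their existence is NP-complete to decide \cite{Ronn,IM}. Weakly stable half-matchings always exist \cite{Tan}, and Cs\'aji \cite{Csaji} showed how to find one whose size is within a factor $3/2$ of the largest weakly stable fractional-matching.

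Two questions remain. The first is whether the half-edges are needed. If there is no odd preference cycle, then an integral weakly stable matching exists, and approximating a largest one is listed as an open problem in \cite{egres}. The algorithm of \cite{Csaji} does not give an integral solution here, because the edge copies it introduces create odd cycles of their own (Example~\ref{ex:triangle}). The second question is whether short ties allow a better ratio, as they do in bipartite graphs. We answer both.

\subsection{Related Work}

For bipartite instances, McDermid \cite{McDermid} obtained the ratio $3/2$, and Paluch \cite{Paluch} and Kir\'aly \cite{Kiraly13} gave linear-time algorithms. Cs\'aji, Kir\'aly and Yokoi \cite{CKY} showed that $3/2$ can also be guaranteed against the optimum of the linear relaxation. No smaller constant is possible under the Small Set Expansion Hypothesis or the strong Unique Games Conjecture \cite{DMM}.

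For bipartite instances with ties of size two, Huang and Kavitha \cite{HK} gave an algorithm whose ratio is $4/3$ by the analysis of Chiang and Pashkovich \cite{CP}. Yanagisawa \cite{Yanagisawa} proved a matching lower bound under the Unique Games Conjecture, a proof of which was recently announced \cite{OpenAI}. For ties of size at most $L$, Koenemann, Pashkovich and Tofigzade \cite{KPT} obtained $(3L-2)/(2L-1)$. This equals the lower bound on the integrality gap found by Iwama, Miyazaki and Yanagisawa \cite{IMY}.

In arbitrary graphs, Chung \cite{Chung} proved that weakly stable matchings exist if there are no odd rings, which are a particular kind of odd preference cycle. Abraham et al.\ \cite{ALMO} studied instances with globally ranked pairs, which have no preference cycles. For the whole class of instances without odd preference cycles, we know of no earlier ratio below the factor $2$ that every maximal matching achieves.

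\subsection{Our Contributions}

Our main result is Theorem~\ref{thm:main}. For every instance, it finds a weakly stable half-matching of size at least $2/3$ of the linear programming optimum, whose half-edges form disjoint odd preference cycles. It therefore has the guarantee of \cite[Theorem~2]{Csaji}, and its output is integral whenever the instance has no odd preference cycle. The constant is best possible against the fractional optimum, and by \cite{DMM} it is conditionally best possible against the integral optimum.

Theorem~\ref{thm:ties} gives the ratio
\[
\frac{3L-2}{2L-1}=\frac32-\frac1{4L-2}
\]
for the fractional problem in arbitrary graphs with ties of size at most $L$. This improves on \cite{Csaji} for every $L\ge2$, and it contains the bound of \cite{KPT} as the bipartite case. Both theorems concern weak stability. We do not treat the more general $\gamma$-stability of \cite{Csaji}.

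We use several earlier ideas. Promoting unmatched agents is due to Kir\'aly \cite{Kiraly11}, and tie-breaking guided by a linear program appears in \cite{IMY,LamPlaxton}. Encoding promotions by parallel edges comes from \cite{Yokoi,CKY,Csaji}, and spreading an agent's proposals over a tie comes from \cite{HK,KPT}. The new ingredient of Theorem~\ref{thm:main} is a Hungarian-type forest that leaves each matching edge tied with at most one edge to an unmatched vertex, apart from triangles that pay for themselves. The linear program is needed only to control that one edge.

\subsection{Paper Structure}

Section~\ref{sec:prelim} contains the definitions and the tools we need for strict instances. We prove the main theorem in Section~\ref{sec:proper} and treat bounded ties in Section~\ref{sec:ties}. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

An instance $I$ consists of a loopless graph $G=(V,E)$ with $n$ vertices, possibly with parallel edges, and a weak order $\succeq_v$ on the set $E(v)$ of edges at each vertex $v$. The classes of the indifference relation $\sim_v$ are the \emph{ties} of $v$. Every edge is strictly preferred to being unmatched, which we denote by $\emptyset$.

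For $M:E\to\mathbb R_{\ge0}$ and $S\subseteq E$, let $M(S)=\sum_{e\in S}M(e)$, and let $|M|=M(E)$. We call $M$ a \emph{fractional-matching} if $M(E(v))\le1$ for every $v$. It is a \emph{half-matching} if, in addition, its values lie in $\{0,\frac12,1\}$. Edges of value $\frac12$ and $1$ are \emph{half-edges} and \emph{whole edges}. A vertex $v$ is \emph{saturated} if $M(E(v))=1$ and \emph{exposed} if $M(E(v))=0$.

\subsection{Weak Stability and Preference Cycles}

The \emph{level} $M[v]$ of a saturated vertex $v$ is a worst edge of positive value at $v$. Other vertices have level $\emptyset$. An edge $e$ is \emph{dominated at} its end $v$ if $M[v]\succeq_v e$. We call $M$ \emph{weakly stable}, or simply \emph{stable}, if every edge is dominated at one of its ends. In particular, a change that lowers no level preserves stability.

A cycle with consecutive edges $e_1,\dots,e_k$ is a \emph{preference cycle} if, for every $i$ modulo $k$, the vertex between $e_i$ and $e_{i+1}$ weakly prefers $e_{i+1}$, and at least one of these preferences is strict. A half-matching is \emph{proper} if its half-edges form vertex-disjoint odd preference cycles. In a proper half-matching every vertex is saturated or exposed.

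\pbDef{\fsrti}{An instance $I$.}{A stable fractional-matching of maximum size. We denote this size by $\OPT$.}

\pbDef{\isrti}{An instance $I$ without odd preference cycles.}{A stable integral matching of maximum size.}

\begin{example}\label{ex:triangle}
Take a triangle $uvw$ in which $u$ is indifferent, while $v$ and $w$ both strictly prefer $u$. It has no preference cycle, so proper half-matchings have size at most $1$. Giving every edge the value $\frac12$ is stable and has size $\frac32$.

The three-copy algorithm of \cite{Csaji} returns this fractional solution, since its auxiliary instance has no integral stable matching. Indeed, $u$ cannot be exposed there. If $v$ is exposed, then $u$ must hold its best copy of $uw$. This is the worst copy for $w$, so a copy of $vw$ blocks. The case of $w$ is symmetric.
\end{example}

\begin{lemma}[cf.\ {\cite[Lemma 1]{Csaji}}]\label{lem:round}
From a stable fractional-matching $y$ we can compute in polynomial time a stable half-matching of size at least $|y|$.
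\end{lemma}
\begin{proof}
Consider the fractional-matchings that use only edges in the support of $y$ and saturate every vertex that $y$ saturates. They are all stable. They form a face of the fractional matching polytope, whose vertices are half-integral \cite{Balinski}. Take a vertex of maximum size.
\end{proof}

\subsection{The Linear Relaxation}

Let $\LP$ be the maximum size of a fractional-matching $x$ that satisfies
\[
x\big(\{f\in E(u):f\succeq_u e\}\cup\{f\in E(v):f\succeq_v e\}\big)\ge1\qquad\text{for all }e=uv\in E.
\]
Stable fractional-matchings are feasible, so $\LP\ge\OPT$. For a feasible $x$, put
\[
b_v(e)=x(\{f\in E(v):f\succeq_v e\}),\qquad w_v(e)=x(\{f\in E(v):f\prec_v e\}).
\]
Since $b_v(e)+w_v(e)\le1$, every edge $e=uv$ satisfies
\begin{align}
b_u(e)+b_v(e)-x(e)&\ge1,\label{eq:b}\\
w_u(e)+w_v(e)+x(e)&\le1.\label{eq:w}
\end{align}

Suppose that two parallel edges $e,e'$ are tied at one end and that the other end weakly prefers $e$. We may then delete $e'$. Stable solutions of the smaller instance are stable in the original one, and neither $\LP$ nor $\OPT$ decreases, since the value of $e'$ can be moved to $e$. We therefore assume that \emph{no two parallel edges are tied at a common end}.

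\subsection{Strict Instances}

We use the following extension of Tan's theorem \cite{Tan} to parallel edges and capacities.

\begin{lemma}[\cite{CV,BF}]\label{lem:tan}
Given an instance with strict preferences and a positive integer $Q$, one can find, in time polynomial in $Q$ and the size of the instance, a function $z:E\to\{0,\frac12,1\}$ with $z(E(v))\le Q$ for all $v$ and with the following property. Every edge $e$ with $z(e)<1$ has an end $v$ such that $z(E(v))=Q$ and $f\succeq_v e$ for all $f\in E(v)$ with $z(f)>0$.
\end{lemma}

For $Q=1$ this is a stable half-matching, and we may assume that it is proper. Indeed, each half-edge is the worse of two half-edges at one of its ends, and a vertex plays this role for at most one edge. A path has more edges than inner vertices, so the half-edges form cycles, and these are preference cycles. Replacing an even cycle by one of its perfect matchings lowers no level.

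For a linear order $\pi$ on $E$, let $I^\pi$ be the strict instance in which every tie is broken in favour of the edge that comes earlier in $\pi$. A preference cycle of $I^\pi$ cannot consist of broken ties only, because $\pi$ is acyclic. Hence a proper stable half-matching of $I^\pi$ is proper and stable in $I$.

The next lemma is essentially due to Tan and Hsueh \cite{TH}. We include a proof.

\begin{lemma}\label{lem:insert}
Let $H$ be a strict instance and $v$ a vertex. Let $K$ and $K'$ be proper stable half-matchings of $H-v$ and $H$, with sets of exposed vertices $X$ and $X'$. Then, for some vertex $r$, one of the following holds:
\begin{itemize}[nosep]
\item $X'=X+r$ and $|K'|=|K|$;
\item $X'=X$ and $|K'|=|K|+\frac12$;
\item $X'=X-r$ and $|K'|=|K|+1$.
\end{itemize}
\end{lemma}
\begin{proof}
In the bipartite double cover, each vertex $u$ has a man $u^+$ and a woman $u^-$, both with the preferences of $u$. A proper stable half-matching lifts to a stable matching of the cover. We take both copies of each whole edge, and on each cycle we give $u^+$ the better and $u^-$ the worse edge of $u$. The exposed men and the exposed women are the copies of the exposed vertices.

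All stable matchings of a strict bipartite instance expose the same agents \cite{GSot}. Run deferred acceptance with a newly added man proposing last. This shows that adding a man either creates one more exposed man or covers one exposed woman, and changes the exposed set in no other way. The symmetric statement holds for adding a woman. Now add $v^+$ and then $v^-$. Either both exposed sets gain an element, or both lose an element, or one of them is unchanged. The sizes follow by counting saturated vertices.
\end{proof}

\section{The Algorithms}\label{sec:alg}

Both algorithms work by solving strict instances with Lemma~\ref{lem:tan}. The first only breaks ties and deletes edges or vertices, so it creates no new preference cycle. The second uses parallel copies.

\subsection{Large Proper Half-Matchings}\label{sec:proper}

Fix an optimal solution $x$ of the linear relaxation. We will charge the $x$-value at exposed vertices to the edges of our solution, at most one unit to each. By \eqref{eq:w}, a matching edge $f$ can pay for all strictly worse edges at its ends, and for one further edge of $x$-value at most $x(f)$. The task is thus to control the edges that lead to exposed vertices and are tied with $f$.

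\paragraph{Configurations.} A \emph{configuration} consists of the following data, subject to conditions (C1) and (C2) below.
\begin{itemize}
\item An ordered list $D$ of vertices.
\item A set of \emph{cut} vertices, disjoint from $D$. Each cut vertex $u$ has two \emph{links}, which are edges from $u$ to $D$ that are tied at $u$. Let $J$ be the instance obtained from $I$ by deleting, for each cut vertex $u$, all edges at $u$ that $u$ does not strictly prefer to its links.
\item A proper stable half-matching $K$ that exposes all of $D$. It is a half-matching either of $J$, or of $J-v$ for one \emph{pending} vertex $v\notin D$. The pending vertex does not count as exposed.
\end{itemize}
Let $A$ be the set of exposed cut vertices, and call the other exposed vertices \emph{free}. The \emph{value} of the configuration is $|K|+|A|$. Free vertices are pairwise non-adjacent in $G$, since an edge between two of them would belong to $J$ and be undominated. Also, if an edge from $u$ to a free vertex is tied at $u$ with an edge of $J$, then it belongs to $J$.

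Let $f=uv$ be an edge with no end in $D$. A \emph{rival of $f$ at $u$} is an edge from $u$ to $D$ that is tied with $f$ at $u$. We call $f$ \emph{safe} if
\begin{enumerate}[label=(S\arabic*),nosep]
\item at each end where $f$ has rivals, the rival $e$ leading to the earliest vertex of $D$ satisfies $x(e)\le x(f)$, and
\item no vertex of $D$ is joined to both ends of $f$ by rivals of $f$.
\end{enumerate}
Safety depends only on $f$ and $D$. The two conditions on a configuration are these.
\begin{enumerate}[label=(C\arabic*)]
\item The links of the vertices in $A$ form a forest $T$ on the set of exposed vertices.
\item If $K[u]$ has a rival at $u$, then $K[u]$ is a whole edge and is safe.
\end{enumerate}
Each free vertex outside $D$ is a one-vertex tree of $T$.

\paragraph{Completions.} Choose a free vertex as the root of each tree. A vertex of $A$ has degree two in $T$, so it has exactly one child. Joining each vertex of $A$ to its child gives a matching $R$ that covers all of $T$ except the roots. When no vertex is pending, we call $K+R$ a \emph{completion}. Its size is the value of the configuration. It is proper and stable in $I$ by the following lemma.

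\begin{lemma}\label{lem:complete}
Let $K$ be a proper stable half-matching of $J$. Let $R$ be a matching of links that covers only exposed vertices and covers every exposed cut vertex. Then $K+R$ is proper and stable in $I$.
\end{lemma}
\begin{proof}
Edges of $J$ remain dominated. Every other edge was deleted on account of some cut vertex $u$. The level of $u$ is an edge of $J$ or one of its own links, so the deleted edge is dominated at $u$.
\end{proof}

\paragraph{Augmentations.} With no vertex pending, an \emph{augmentation} is one of the following.
\begin{enumerate}[label=(A\arabic*)]
\item An edge $uz\sim_u K[u]$, where $u$ lies on a cycle of half-edges and $z$ is free.
\item A whole edge $uv$ with edges $uz\sim_u uv$ and $vz'\sim_v uv$, where $z,z'$ are free and lie in different trees.
\end{enumerate}
In either case, take a completion in which the free vertices involved are roots. For (A1), replace the cycle by $uz$ and the perfect matching of the remaining path. For (A2), replace $uv$ by $uz$ and $vz'$. No level falls, so we obtain a proper stable half-matching of $I$ whose size exceeds the value.

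\begin{lemma}[Promotion]\label{lem:promote}
Given a configuration, we can find in polynomial time either a proper stable half-matching of $I$ whose size exceeds its value, or a configuration with the same list $D$, the same links and the same value that has no pending vertex, has no augmentation, and satisfies the following.
\begin{enumerate}[label=\textup{(C3)}]
\item Let $z\notin D$ be free, and let $e=uz$ be tied at $u$ with a whole edge $f=uv$ of $K$. Then either $f$ has a rival at $u$, or $v$ has no neighbour in $D$ and $x(e)\le x(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an edge \emph{locked} if, in the given configuration, it equals $K[u]$ for some $u$ and has a rival at $u$. By (C2), locked edges are whole and safe. Let $\nu(e)$ be the number of ends of $e$ that have a neighbour in $D$ in the graph $G$.

We maintain a set of \emph{promoted} vertices, initially empty. It determines an order $\pi$ of the edges of $J$, in which each edge is placed in the first of the following groups that applies to it.
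\begin{enumerate}[nosep]
\item Locked edges.
\item Edges with an end in $D$.
\item Edges with a promoted end, sorted by increasing $\nu$ and then by decreasing $x$.
\item Edges in the support of the given $K$. A cycle $e_1,\dots,e_k$, numbered so that the preference for $e_1$ over $e_k$ is strict, is listed as $e_k,\dots,e_1$.
\item All other edges.
\end{enumerate}
Whatever these rules leave open is decided in a fixed way, so that promoting a vertex does not change the relative order of the edges not incident to it.

Initially $K$ is proper and stable in $J^\pi$, with the pending vertex removed if there is one. Indeed, its cycles are preference cycles of $J^\pi$, so their edges are dominated. Let $e$ be an edge outside the support that is dominated at $u$ in $J$. It remains dominated if it is strictly worse than $K[u]$ or lies in group 5. Otherwise it is a rival of $K[u]$, and then $K[u]$ is locked and precedes it.

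To \emph{insert} a vertex $v$ means the following. Given that $K$ is proper and stable in $J^\pi-v$, we compute a proper stable half-matching $K'$ of $J^\pi$. Let $X$ and $X'$ be as in Lemma~\ref{lem:insert}. There are five cases.
\begin{itemize}
\item $X'=X+r$ and $r$ is not cut. We add $r$ to $T$ as a one-vertex tree and continue with $K'$.
\item $X'=X-r$ and $r\in A$. We delete $r$ from $T$ and continue with $K'$.
\item $X'=X$. We add to $K'$ the matching $R$ for any choice of roots.
\item $X'=X-r$ and $r$ is free. We make $r$ a root and add $R$ to $K'$.
\item $X'=X+r$ and $r$ is cut. We take a link $ra$, make $a$ a root, and add $R+ra$ to $K'$.
\end{itemize}
In the first two cases, $D$ stays exposed, (C1) holds, and the value is unchanged. In the last three, Lemmas~\ref{lem:insert} and~\ref{lem:complete} give a proper stable half-matching of $I$ whose size exceeds the value, and we stop.

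We first insert the pending vertex, if there is one. Then, while some free vertex $z\notin D$ is not promoted, we remove it from $T$, promote it and insert it. This is allowed because $z$ is exposed and the promotion does not change $J^\pi-z$. There are at most $n+1$ insertions. If the resulting $K$ has an augmentation, we use it and stop. Suppose that it has none.

For (C2), let $e$ be a rival of $f=K[u]$ at $u$. Since there is no (A1), the edge $f$ is whole. The other end of $e$ is exposed, so $f$ precedes $e$ in $\pi$. As $e$ is in group 2 and $f$ has no end in $D$, the edge $f$ is locked, and hence safe.

For (C3), again $f$ precedes $e$, and $e$ is in one of the first three groups because $z$ is promoted. Neither edge is in group 2. Suppose that $f$ is locked. It cannot have a rival at $v$, since that rival and $e$ would form (A2). So it has a rival at $u$. If $f$ is not locked, then both edges are in group 3, and $\nu(f)\le\nu(e)$. The two edges share $u$, and $z$ has no neighbour in $D$. Therefore $v$ has no neighbour in $D$ either, $\nu(f)=\nu(e)$, and $x(f)\ge x(e)$.
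\end{proof}

A free vertex $z\notin D$ is \emph{parked on} a whole edge $uv$ of $K$ if there are edges $uz\sim_u uv$ and $vz\sim_v uv$.

\paragraph{The algorithm.} Begin with a proper stable half-matching of $I^\pi$ for an arbitrary $\pi$. The algorithm works in phases. A phase starts from the configuration in which $K$ is the current half-matching, $D$ is empty and no vertex is cut.
\begin{enumerate}
\item Apply Lemma~\ref{lem:promote}. If it returns a larger half-matching, start a new phase with it.
\item If a whole edge $f=uv$ of $K$ has two rivals at $u$ that lead to different trees, then cut $u$ with these two edges as its links, replacing any earlier links. Remove $f$ from $K$, make $v$ pending, and go to Step 1.
\item Otherwise, if some free vertex $z\notin D$ is not parked, append it to $D$ and go to Step 1.
\item Otherwise, root each tree that meets $D$ at its earliest vertex of $D$, and output the completion $M$.
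\end{enumerate}

\begin{theorem}\label{thm:main}
For every instance, a proper stable half-matching $M$ with $|M|\ge\frac23\LP$ can be found in polynomial time.
\end{theorem}
\begin{proof}
We check that the algorithm is well defined and polynomial, and then bound its ratio.

\begin{claim}
Steps 2 and 3 produce configurations of the same value.
\end{claim}
\begin{claimproof}
In Step 2, any earlier links of $u$ are strictly worse than $f$, because $f$ belongs to $J$. So the new instance arises from $J$ by deleting exactly the edges that were dominated at $u$. Once $v$ is also removed, the remaining edges are still dominated by $K-f$. The vertex $u$ enters $A$ and joins two different trees, so (C1) holds and the value is unchanged. Condition (C2) is inherited.

In Step 3, only (C2) needs checking. Suppose that $f=K[u]$ has a rival at $u$ with respect to the extended list. It is whole, as there was no (A1). At an end where $f$ already had rivals, the earliest one is unchanged, and (S1) holds by the old (C2). At any other end, the only possible rival is an edge to $z$, and (S1) follows from (C3). Condition (S2) holds for the old vertices of $D$ by the old (C2), and for $z$ because it is not parked.
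\end{claimproof}

\begin{claim}
The algorithm runs in polynomial time.
\end{claim}
\begin{claimproof}
Each new phase increases the size by at least $\frac12$, so there are at most $n+1$ phases. Within a phase, Step 2 deletes at least one edge from $J$, and Step 3 adds a vertex to $D$. Neither change is undone in that phase.
\end{claimproof}

The output $M$ is proper and stable by Lemma~\ref{lem:complete}. Its exposed vertices are the roots. Let $F$ be the set of roots in $D$, and let $P$ be the set of the other roots, all of which are parked. For a vertex $u$, let $s(u)$ be the total $x$-value of the edges between $u$ and $F$. By stability, all these edges are dominated at $u$ in $M$.

\begin{claim}\label{cl:load}
Every edge $f=uv$ with $M(f)>0$ satisfies $s(u)+s(v)\le1$.
\end{claim}
\begin{claimproof}
If $f$ is a link, then one of its ends is in $D$ and has no neighbour in $F$. The other end contributes at most $1$.

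If $f$ is a half-edge, then there being no (A1) means that all edges from $u$ to $F$ are strictly worse than $K[u]$. Hence $s(u)\le w_u(f)$. The same holds at $v$, and \eqref{eq:w} applies.

Now let $f$ be a whole edge of $K$. Each edge from an end of $f$ to $F$ is either strictly worse than $f$ at that end or a rival of $f$. Since Step 2 does not apply and there is no (A2), all rivals of $f$, at both ends, lead to a single tree. Only the root of that tree lies in $F$. By (S2) and our assumption on parallel edges, at most one rival $e$ reaches the root. The root is the earliest vertex of $D$ in its tree, so $x(e)\le x(f)$ by (S1). Thus
\[
s(u)+s(v)\le w_u(f)+w_v(f)+x(f)\le1.
\]
\end{claimproof}

\begin{claim}\label{cl:park}
At most one vertex is parked on any edge $f=uv$. If one is, then $s(u)+s(v)=0$.
\end{claim}
\begin{claimproof}
Two vertices parked on $f$ would give (A2). Suppose that $z$ is parked on $f$. A rival of $f$ at one end, together with the edge to $z$ at the other end, would also give (A2). So $f$ has no rivals. Applying (C3) at both ends shows that neither end has a neighbour in $D$.
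\end{claimproof}

Every neighbour of $F$ is saturated. Claims~\ref{cl:load} and~\ref{cl:park} therefore give
\[
\sum_{a\in F}x(E(a))=\sum_{f=uv}M(f)\big(s(u)+s(v)\big)\le|M|-|P|.
\]
There are $2|M|$ saturated vertices, so
\[
2\,\LP=\sum_{v\in V}x(E(v))\le 2|M|+|P|+\sum_{a\in F}x(E(a))\le3|M|.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:integral}
\isrti\ can be $\frac32$-approximated in polynomial time. On instances without odd preference cycles, the integrality gap of the linear relaxation is exactly $\frac32$.
\end{corollary}
\begin{proof}
In these instances every proper half-matching is integral. Example~\ref{ex:triangle} gives the lower bound on the gap.
\end{proof}

The algorithm never has to test whether the instance has an odd preference cycle. If its output is not integral, then the output exhibits one.

\subsection{Fractional-Matchings with Ties of Bounded Size}\label{sec:ties}

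Suppose that every tie has at most $L$ edges, where $L\ge2$. Put
\[
\kappa=1-\frac1L,\qquad Q=3Ln,\qquad \eta=\frac2Q.
\]

\paragraph{The auxiliary instance.} Replace each edge $e=uv$ by \emph{plain} copies $e_1,\dots,e_{Q+1}$ and by copies $e^u_j,e^v_j$ for $j=1,\dots,\kappa Q$. The preference list of a vertex $u$ has two blocks.
\begin{itemize}
\item For each edge $e=uv$, the first block contains $e_i$, to which $u$ gives the \emph{index} $i$, and $e^v_j$, to which $u$ gives the index $1-j$. The block is sorted according to $\succeq_u$, and within a tie by increasing index.
\item The second block contains the copies $e^u_j$, sorted by increasing $j$.
\end{itemize}
Remaining ties are broken arbitrarily. In this way $u$ spreads its capacity over a tie, and it gives a larger share to neighbours that have gone further into their second block.

\paragraph{The algorithm.} Apply Lemma~\ref{lem:tan} with capacity $Q$ to obtain $z$. Let $y(e)$ be the total $z$-value of the copies of $e$, divided by $Q$. Output the half-matching $M$ obtained from $y$ by Lemma~\ref{lem:round}.

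\begin{theorem}\label{thm:ties}
If all ties have size at most $L$, then \fsrti\ can be $\frac{3L-2}{2L-1}$-approximated in polynomial time.
\end{theorem}
\begin{proof}
Call a copy \emph{used} if its $z$-value is positive, and call a vertex \emph{full} if its total $z$-value is $Q$. A copy is \emph{dominated at} $u$ if $u$ is full and uses no worse copy. By Lemma~\ref{lem:tan}, a copy that is dominated at neither end has value $1$.

A vertex $u$ is \emph{regular} if it is full and uses only its first block. In that case, let $C_u$ and $h_u$ be the tie and the index of its worst used copy, and put $j_u=0$. If $u$ is full but not regular, let $j_u$ be the largest $j$ for which some $e^u_j$ is used. If $u$ is not full, let $j_u=\kappa Q$. Finally, let $q_u=j_u/Q\in[0,\kappa]$.

\begin{claim}\label{cl:share}
Every edge $e$ has a regular end $u$, with other end $v$, for which one of the following holds:
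\begin{itemize}[nosep]
\item $e$ is strictly worse for $u$ than the edges of $C_u$;
\item $e\in C_u$, and $y(f)-y(e)\le q_w-q_v+\eta$ for every $f=uw\in C_u$ with $y(f)>0$.
\end{itemize}
In particular, $y$ is stable.
\end{claim}
\begin{claimproof}
There are $Q+1$ plain copies of $e$, so one of them has value below $1$. Let $e_i$ be the first such copy. It is dominated at some end $u$. Then $u$ is regular, and $e$ is in $C_u$ or worse. Since the level of $u$ in $y$ lies in $C_u$, this proves stability.

Suppose that $e\in C_u$, so that $h_u\le i$. We claim that $Qy(e)\ge h_u+j_v-2$. If $v$ is regular, this follows from $Qy(e)\ge i-1$. Otherwise, consider the copies of $e$ whose index at $u$ lies between $2-j_v$ and $h_u-1$. They are not dominated at $u$. Each is plain or equals $e^v_j$ with $j<j_v$, so they are not dominated at $v$ either. Hence they all have value $1$, which gives the bound.

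Now let $f=uw\in C_u$ have $y(f)>0$. Its used copies have indices at $u$ between $1-j_w$ and $h_u$, so $Qy(f)\le h_u+j_w$. Subtracting the two bounds proves the claim.
\end{claimproof}

For a vertex $v$ and an edge $e\in E(v)$, define
\[
\alpha_v=(1+\kappa-q_v)\,y(E(v))+\sum_{f=vw}y(f)\,q_w,\qquad
c_v(e)=y(\{f\in E(v):f\preceq_v e\}).
\]
Then $\alpha_v\ge0$ and $\sum_v\alpha_v=2(1+\kappa)|y|$.

\begin{claim}\label{cl:dual}
Every edge $e=uv$ satisfies $\alpha_u+\alpha_v\ge1+\kappa-\eta+c_u(e)+c_v(e)-y(e)$.
\end{claim}
\begin{claimproof}
Name the ends as in Claim~\ref{cl:share}, and let $S=\sum_{f=uw}y(f)q_w$. Since $u$ is regular, $\alpha_u=1+\kappa+S$. Since $v$ is saturated or has $q_v=\kappa$,
\[
\alpha_v\ge y(E(v))+\kappa-q_v\ge c_v(e)+\kappa-q_v.
\]
Put $c=c_u(e)$ and $t=q_v-y(e)-\eta$. It suffices to prove that $S\ge c+t-\kappa$.

If $e$ is worse than $C_u$, then $c=0$, and the inequality follows from $t\le\kappa$. Otherwise $c=y(C_u)\in(0,1]$, and $q_w\ge y(f)+t$ for all $f=uw\in C_u$ with $y(f)>0$. As $|C_u|\le L$, the Cauchy--Schwarz inequality gives $S\ge c^2/L+tc$. Moreover, some such $f$ has $y(f)\ge c/L$, so $\kappa\ge c/L+t$. Consequently
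\[
S-(c+t-\kappa)\ge\frac{c^2}{L}+tc-c-t+\kappa=(1-c)\Big(\kappa-\frac cL-t\Big)\ge0.
\]
\end{claimproof}

Let $x$ be feasible for the linear relaxation. Exchanging the order of summation and using \eqref{eq:b}, we get
\[
\sum_{e=uv}x(e)\big(c_u(e)+c_v(e)-y(e)\big)=\sum_{f=uv}y(f)\big(b_u(f)+b_v(f)-x(f)\big)\ge|y|.
\]
Multiply the inequality of Claim~\ref{cl:dual} by $x(e)$ and sum over all edges. This gives $2(1+\kappa)|y|\ge(1+\kappa-\eta)|x|+|y|$. Since $|M|\ge|y|$ and $|x|\le n/2$, it follows that
\begin{equation}\label{eq:final}
(3L-2)|M|\ge(2L-1)\,\LP-\frac{Ln}{Q}.
\end{equation}
Here $\LP\ge\OPT$ and $Ln/Q=\frac13$. Both $|M|$ and $\OPT$ are multiples of $\frac12$, the latter by Lemma~\ref{lem:round}. Hence $(3L-2)|M|\ge(2L-1)\OPT$.
\end{proof}

\begin{remark}
The proof of \eqref{eq:final} works for every positive multiple $Q$ of $L$. Letting $Q$ grow shows that $\LP/\OPT\le(3L-2)/(2L-1)$, and the bipartite examples of \cite{IMY} attain this value. In bipartite graphs the polytope in Lemma~\ref{lem:round} is integral, so the fractional and integral problems coincide. Thus Theorem~\ref{thm:ties} recovers the bound of \cite{KPT}, and its ratio $4/3$ for $L=2$ is optimal under the Unique Games Conjecture \cite{Yanagisawa}.
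\end{remark}

\begin{remark}
The two theorems cannot be combined into one guarantee against $\OPT$. Example~\ref{ex:triangle} has $L=2$, yet every proper half-matching in it has size at most $\frac23\OPT$.
\end{remark}

\section{Conclusions}\label{sec:conc}

We have shown that the ratio $3/2$ in roommates instances needs half-edges only on odd preference cycles. This gives an integral $3/2$-approximation when there are no such cycles. For the fractional problem, we have shown that bounded ties allow the ratio $(3L-2)/(2L-1)$ in arbitrary graphs.

Three questions remain open. Chung's condition \cite{Chung} guarantees integral stable matchings in a larger class, which allows some odd preference cycles with ties, and we do not know whether Corollary~\ref{cor:integral} extends to it. We also do not know the best ratio for \isrti\ with bounded ties, where Example~\ref{ex:triangle} shows that a stronger upper bound than $\LP$ would be needed. Finally, it would be interesting to have versions of both theorems for $\gamma$-stability.

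\end{document}
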